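\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\av}{\overline\sigma}
\newcommand{\red}{/\!\!/}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title{Odd torsion and Casson--Gordon signatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a knot which is slice in a $\Z/2\Z$ homology ball has a single Lagrangian on which its averaged Casson--Gordon signatures vanish, for all primes and all cyclic covers at once. This proves an averaged form of a statement of Gilmer whose original proof has a gap, and it shows that these signatures cannot answer a question of McDonald and Miller. We organize the signatures into a homomorphism from the concordance group to a Witt group, which we compute. The same computation shows that the metabolizer obstructions given by Casson--Gordon invariants, twisted Alexander polynomials and correction terms never detect a knot of odd order.
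\end{abstract}

\maketitle

\section{Introduction}

Freedman, Gompf, Morrison and Walker~\cite{FGMW} proposed to detect an exotic 4-sphere by finding a knot that is slice in a homotopy ball but not in $B^4$. It is therefore natural to ask how much of the ambient 4-manifold the known sliceness obstructions can see. They do see 2-torsion. The figure-eight knot is not even algebraically slice, yet it is slice in a rational homology ball with first homology $\Z/2\Z$~\cite{Ka}. McDonald and Miller ask whether odd torsion can have the same effect.

\begin{question}[{\cite[Question 1.2]{MM}}]\label{q}
Can a knot that is not slice be slice in a $\Z/2\Z$ homology ball, that is, in a rational homology ball $W$ with $\partial W=S^3$ and $|H_1(W)|$ odd?
\end{question}

They ask this in the smooth category. We allow topological manifolds and locally flat disks throughout, so our results hold in both categories.

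A natural place to look for an obstruction is the work of Casson and Gordon~\cite{CG}. For a prime power $n$ and a character $\chi$ of $p$-power order on the homology of the $n$-fold branched cover $\Sigma_n(K)$, they define a Witt class $\tau(K,\chi)$. Their proof that these classes obstruct sliceness works in $W$ as long as $n$ and $p$ are prime to $|H_1(W)|$. At the remaining primes it breaks down. The branched cover of $W$ may not exist, it need not be a rational homology ball, and the twisted homology need not vanish. One might hope to answer Question~\ref{q} at such a prime.

In this paper we show that this is impossible for the averaged signatures. Let $\cA(K)$ be the Alexander module of $K$. To each character $\chi\colon\cA(K)\to S^1$ of prime power order we assign a real number $\av(K,\chi)$ in Section~\ref{sec:knots}. If $\chi$ factors through $H_1(\Sigma_n(K))$, then $n\,\av(K,\chi)$ is, up to sign, the average over the unit circle of the signature function of $\tau(K,\chi)-\tau(K,1)$. We say that the \emph{averaged Gilmer obstruction of $K$ vanishes} if the Blanchfield form has a Lagrangian $P\subset\cA(K)\otimes\Q$ such that
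\[
\av(K,\chi)=0\quad\text{for every $\chi$ of prime power order that is trivial on }P\cap\cA(K).
\]

\begin{theorem}\label{thm:main}
If $K$, or any odd multiple of $K$, is slice in a $\Z/2\Z$ homology ball, then the averaged Gilmer obstruction of $K$ vanishes.
\end{theorem}

For every prime power $n$, the image of $P\cap\cA(K)$ is a metabolizer for the linking form of $\Sigma_n(K)$~\cite{Let,Fr}. So Theorem~\ref{thm:main} supplies a metabolizer for every cover and every prime, and all of them come from one Lagrangian.

\begin{remark}
We have not found Theorem~\ref{thm:main} in the literature even for slice knots. Gilmer~\cite{Gi83,Gi93} stated that the classes $\tau(K,\chi)$ of a slice knot vanish on metabolizers coming from a single metabolizer of the Seifert form. He used this to define a homomorphism on the concordance group. There are gaps both in the proof of that statement and in the cancellation lemma needed for the target to be a group; see~\cite[Section 8.3]{Fr} and~\cite{Ki}. The statement is known for ribbon knots, and for slice knots after finitely many primes are discarded for each cover. Theorem~\ref{thm:main} and the next result establish both steps for averaged signatures.
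\end{remark}

Write $\mathcal C$ for the topological concordance group. Let $\mathcal W$ be the rational algebraic concordance group, which is a direct sum of copies of $\Z$, $\Z/2\Z$ and $\Z/4\Z$~\cite{Le69}.

\begin{theorem}\label{thm:hom}
There is a homomorphism
\[
\Phi\colon\mathcal C\longrightarrow\mathcal G\cong\mathcal W\oplus\bigoplus\Z\oplus\bigoplus\Z/2\Z
\]
such that $\Phi(K)=0$ if and only if the averaged Gilmer obstruction of $K$ vanishes. If $K$ is slice in a rational homology ball $W$, then $|H_1(W)|\cdot\Phi(K)=0$.
\end{theorem}

Theorem~\ref{thm:main} follows at once, since $\mathcal G$ has no odd torsion. Projecting to the infinite cyclic summands of $\mathcal G$ also gives the following.

\begin{corollary}
For every knot $K$, either the averaged Gilmer obstruction of $4K$ vanishes, or there is a homomorphism $\mathcal C\to\Z$ that is nonzero on $K$ and zero on all rationally slice knots.
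\end{corollary}

Question~\ref{q} is also tied to the open problem of whether $\mathcal C$ has odd torsion. The construction of~\cite{MM} produces a slice disk for $K$ in the punctured spin of $L(p,q)$ from a concordance in $L(p,q)\times I$ between a knot $J$ and $J\#K$. Lifting that concordance to $S^3\times I$ shows that $pK$ is slice. So for odd $p$, every candidate for Question~\ref{q} obtained in this way has odd order. For such knots we can rule out the unaveraged invariants as well.

\begin{theorem}\label{thm:finite}
Fix a prime power $n$ and an abelian group $G$. Suppose that either
\begin{enumerate}
\item $G$ is torsion-free, and $H(K)$ denotes $H_1(\Sigma_n(K))$ or its $q$-primary part for a fixed prime $q$; or
\item $G$ has no odd torsion, and $H(K)$ denotes the $q$-primary part for a fixed odd prime $q$.
\end{enumerate}
Let $F_K\colon H(K)\to G$ be functions with $F_{K\#J}(x,y)=F_K(x)+F_J(y)$. If $m$ is odd and $F_{mK}$ vanishes on a metabolizer invariant under the deck group, then so does $F_K$.
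\end{theorem}

Identifying characters with homology classes by the linking form, we may take $F_K$ to be $\tau(K,\cdot)$, the twisted Alexander polynomial modulo norms for odd $q$~\cite{KL}, or the Heegaard Floer correction terms~\cite{GRS}. Thus none of these obstructions can show that a knot of odd order, in the relevant category, is not slice. In contrast, Casson--Gordon invariants do detect knots of order two~\cite{Liv}, and they obstruct knots from having order four~\cite{LN}.

\begin{remark}
We do not answer Question~\ref{q}. Infection along null-homologous curves changes the signature function of $\tau$ by constants~\cite{Lit}, so averaging retains the contributions used in~\cite{Mil,MM} and in many other applications. It does lose the jumps of that function and the discriminant. For knots not of odd order, our results leave open whether these can obstruct at a prime dividing $|H_1(W)|$. They also say nothing about higher-order signatures.
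\end{remark}

The paper is organized as follows. In Section~\ref{sec:witt} we construct and compute $\mathcal G$, and we prove Theorem~\ref{thm:finite}. In Section~\ref{sec:knots} we define $\Phi$ and study disks in rational homology balls, proving Theorem~\ref{thm:hom}.

\section{Construction of the Witt group}\label{sec:witt}

\subsection{General construction}

An \emph{isometric structure} is a finite-dimensional $\Q$-vector space $A$ with a nonsingular skew-symmetric form $\lambda$ and an isometry $t$ such that $t\pm1$ are invertible. A \emph{submodule} is a $t$-invariant subspace, and a \emph{Lagrangian} is a submodule $P$ with $P=P^\perp$. The Witt group of isometric structures is $\mathcal W$.

For a prime $p$ and any finite-dimensional $\Q[t^{\pm1}]$-module $A$, let $A_p\subset A\otimes\Q_p$ be the subspace of vectors $x$ whose orbit $\{t^kx\}_{k\in\Z}$ is bounded. This is the canonical direct summand on which the eigenvalues of $t$ are $p$-adic units. Hence $A\mapsto A_p$ is an exact functor. In particular it commutes with sums, intersections and images of submodules, which we use without comment.

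\begin{definition}
A \emph{signature structure} $\bA=(A,\lambda,t,f)$ is an isometric structure together with a function $f\colon A_p\to\mathbb R$ for each prime $p$. We require that $f(0)=0$ and that $f$ is invariant under translation by some open subgroup of $A_p$.

The sum $\bA\oplus\bA'$ is the orthogonal sum with the functions $f(x)+f'(x')$, and $-\bA=(A,-\lambda,t,-f)$. A \emph{metabolizer} is a Lagrangian $P$ such that $f$ vanishes on $P_p$ for every $p$. If one exists, $\bA$ is \emph{metabolic}.
\end{definition}

We call a submodule $I\subset I^\perp$ \emph{null} if
\[
f(x+y)=f(x)\qquad\text{for all $p$, all $x\in(I^\perp)_p$ and all $y\in I_p$.}
\]
In that case $I^\perp/I$ inherits a signature structure, which we denote by $\bA\red I$. Metabolizers are null. A null submodule of $\bA$ is also null in $\bA\oplus\bA'$.

\begin{lemma}\label{lem:cancel}
If $I$ is null, then $\bA$ is metabolic if and only if $\bA\red I$ is metabolic.
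\end{lemma}

\begin{proof}
The preimage in $I^\perp$ of a metabolizer of $\bA\red I$ is a metabolizer of $\bA$. Conversely, let $P$ be a metabolizer of $\bA$ and put $P'=(P\cap I^\perp)+I$. Then $(P')^\perp=(P+I)\cap I^\perp=P'$, so $P'/I$ is a Lagrangian. Every element of $(P'/I)_p$ is represented by an element of $(P\cap I^\perp)_p$, where $f$ vanishes.
\end{proof}

Declare $\bA\sim\bB$ if $\bA\oplus-\bB$ is metabolic. This relation is symmetric, and the diagonal shows that it is reflexive. For transitivity, apply Lemma~\ref{lem:cancel} to $\bA\oplus-\bB\oplus\bB\oplus-\bC$ and the diagonal of the middle two summands. The equivalence classes therefore form an abelian group $\mathcal G$, in which $[\bA]=0$ exactly when $\bA$ is metabolic. Applying the lemma to $\bA\oplus-(\bA\red I)$ shows that $[\bA]=[\bA\red I]$.

\subsection{Computing the group}

\begin{definition}
A signature structure is \emph{plain} if $f$ vanishes identically for every $p$. It is an \emph{atom} if it is not plain, has no nonzero null submodule, and is not the sum of two nonzero signature structures.
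\end{definition}

By induction on dimension, every class in $\mathcal G$ is represented by a sum of atoms and a plain structure. The next proposition says that atoms can only cancel in pairs. Its proof uses the finite difference method familiar from the Darmois--Skitovich theorem~\cite{KLR}. We write $(\Delta_yg)(x)=g(x+y)-g(x)$.

\begin{lemma}\label{lem:diff}
Let $g\colon A_p\to\mathbb R$ be invariant under an open subgroup, and let $y\in A_p$. If $\Delta_y^kg=0$ for some $k\geq0$, then $\Delta_yg=0$.
\end{lemma}

\begin{proof}
The function $g$ is invariant under $p^ry$ for some $r$. Suppose $k\geq2$. Then $\Delta_y^{k-1}g$ is constant on each progression $x+\Z y$, and its sum over $p^r$ consecutive terms telescopes to zero. So $\Delta_y^{k-1}g=0$, and we conclude by induction.
\end{proof}

\begin{proposition}\label{prop:pair}
Let $\bB_1,\dots,\bB_m$ be atoms and let $\bC$ be plain. If $\bB_1\oplus\dots\oplus\bB_m\oplus\bC$ is metabolic, then $\{1,\dots,m\}$ can be partitioned into pairs $\{i,j\}$ with $\bB_i\cong-\bB_j$.
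\end{proposition}

\begin{proof}
Let $P$ be a metabolizer, so that
\begin{equation}\label{eq:sum}
f_1(z_1)+\dots+f_m(z_m)=0\qquad\text{for all }z\in P_p.
\end{equation}
Let $E$ be the sum of some of the $B_i$. A vector in $E$ is orthogonal to the projection of $P$ to $E$ exactly when it lies in $P^\perp=P$. Thus
\begin{equation}\label{eq:proj}
\text{the projection of $P$ to $E$ is the orthogonal complement of $P\cap E$ in $E$.}
\end{equation}

We first show that $I=P\cap B_i$ is zero. Let $y\in I_p$ and $x\in(I^\perp)_p$, where the complement is taken in $B_i$. By~\eqref{eq:proj} there is $z\in P_p$ with $z_i=x$. Comparing~\eqref{eq:sum} at $z$ and at $z+y$ gives $f_i(x+y)=f_i(x)$. So $I$ is null in the atom $\bB_i$, and hence $I=0$. By~\eqref{eq:proj}, $P$ projects onto $B_i$.

It follows that for $j\neq i$, the submodule $P\cap(B_i\oplus B_j)$ is the graph of an isomorphism
\[
\theta_{ij}\colon S_{ij}\to S_{ji}
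\]
between submodules $S_{ij}\subset B_i$ and $S_{ji}\subset B_j$. Since $P$ is isotropic,
\begin{equation}\label{eq:orth}
S_{ij}\perp S_{ik}\qquad\text{whenever $i,j,k$ are distinct.}
\end{equation}

Now fix $i$, and take all orthogonal complements in $B_i$. For each $j\neq i$ choose any $y_j\in(S_{ij}^\perp)_p$. The submodule $S_{ij}^\perp\oplus0$ is orthogonal to $P\cap(B_i\oplus B_j)$. So by~\eqref{eq:proj} there is $z^j\in P_p$ with $i$th coordinate $y_j$ and $j$th coordinate $0$. Apply the commuting operators $\Delta_{z^j}$, for all $j\ne i$, to~\eqref{eq:sum}. The operator $\Delta_{z^j}$ kills the $j$th term, and $P$ projects onto $B_i$. We obtain
\begin{equation}\label{eq:diff}
\Big(\prod_{j\neq i}\Delta_{y_j}\Big)f_i=0.
\end{equation}

Let $Z=\sum_{j\ne i}S_{ij}$. Taking all $y_j$ equal to a given $y\in(Z^\perp)_p$ and using Lemma~\ref{lem:diff}, we see that $f_i$ is invariant under translation by $(Z^\perp)_p$. Since $\bB_i$ is not plain, this forces $Z\neq0$. It also shows that $Z\cap Z^\perp$ is null, and therefore zero.

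Choose $j$ with $S=S_{ij}\neq0$. By~\eqref{eq:orth} we have $S\cap S^\perp\subset Z\cap Z^\perp=0$, so $B_i=S\oplus S^\perp$. Let $y\in S_p$ and $y'\in(S^\perp)_p$. By~\eqref{eq:orth} we may apply~\eqref{eq:diff} with $y_j=y'$ and with $y_k=y$ for all $k\ne i,j$. Lemma~\ref{lem:diff} then gives $\Delta_y\Delta_{y'}f_i=0$, and evaluating at $0$ gives
\[
f_i(y+y')=f_i(y)+f_i(y').
\]
So $B_i=S\oplus S^\perp$ is a decomposition of signature structures. Since $\bB_i$ is an atom, $S_{ij}=B_i$. By~\eqref{eq:orth}, all other $S_{ik}$ are zero.

Thus each $i$ has exactly one partner $j$ with $S_{ij}\neq0$, and the partner of $j$ is $i$ because $S_{ji}\cong S_{ij}$. The graph of $\theta_{ij}\colon B_i\to B_j$ lies in $P$, so $\theta_{ij}$ reverses the signs of both $\lambda$ and $f$.
\end{proof}

\begin{corollary}\label{cor:structure}
The group $\mathcal G$ is the direct sum of $\mathcal W$ and one cyclic group for each set $\{\bB,-\bB\}$ of isomorphism classes of atoms. This cyclic group is $\Z/2\Z$ if $\bB\cong-\bB$, and is $\Z$ otherwise.
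\end{corollary}

\begin{proof}
Regarding isometric structures as plain, we get a surjection from this direct sum to $\mathcal G$. An element of the kernel is represented by a metabolic sum of a plain structure $\bC$ and a list of atoms, no two of which are negatives of each other. By Proposition~\ref{prop:pair} the list is empty, and so $\bC$ is metabolic.
\end{proof}

\subsection{Linking forms}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
We have $mF_K(0)=F_{mK}(0)=0$, so $F_K(0)=0$. Consider quadruples $(H,\lambda,t,f)$, where $H$ is a finite abelian group, $\lambda$ is a nonsingular symmetric $\Q/\Z$-valued form, $t$ is an isometry, and $f\colon H\to G$ satisfies $f(0)=0$. In case (2) we require $H$ to be a $q$-group.

The preceding two subsections apply to these quadruples, with $H$ playing the roles of both $A$ and $A_p$, and with order in place of dimension. Indeed, the linear algebra used there is that $S\mapsto S^\perp$ is an inclusion-reversing involution on submodules, and that $H=S\oplus S^\perp$ when $S\cap S^\perp=0$. Both hold for finite linking forms. Lemma~\ref{lem:diff} holds because multiplication by the order of $y$ is injective on $G$.

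So the Witt group of quadruples is a direct sum of the Witt group of plain quadruples and copies of $\Z$ and $\Z/2\Z$. The plain summand has exponent dividing $8$. To see this, write $|H|-1$ as a sum of four squares. Multiplication by the corresponding integral quaternion is an automorphism of $H^4$ that commutes with $t$ and reverses the form, so its graph is a metabolizer of $H^8$.

The Witt group thus has no odd torsion. The class of $(H(K),\lambda,t,F_K)$ is killed by $m$, so it is zero, and this quadruple is metabolic.
\end{proof}

\section{Knots bounding disks in rational homology balls}\label{sec:knots}

\subsection{The signature structure of a knot}

For a closed oriented 3-manifold $Y$ and a unitary local system $\alpha$, let $\rho(Y,\alpha)$ be the invariant of Atiyah, Patodi and Singer~\cite{APS}. It is bounded and piecewise continuous on the space of representations of a given dimension~\cite{Le94}. We need two further standard facts.

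\begin{itemize}
\item[(R1)] If $(Y,\alpha)$ bounds a compact oriented topological 4-manifold $(X,\alpha)$, then with a suitable sign convention
\[
\rho(Y,\alpha)=\sign_\alpha X-\dim\alpha\cdot\sign X.
\]
\item[(R2)] Let $H_1(Y)\to L$ be a homomorphism to a finitely generated free abelian group, and let $\chi\in\operatorname{Hom}(L,S^1)$. Every $\theta\in\operatorname{Hom}(L,S^1)$ sufficiently close to $\chi$ satisfies
\[
|\rho(Y,\theta)-\rho(Y,\chi)|\leq\dim H_*(Y;\chi)+1.
\]
\end{itemize}
The first is proved in~\cite{APS} for smooth $X$. A topological $X$ becomes smoothable after connected sum with closed simply connected manifolds~\cite[Section 8.6]{FQ}, and this does not change the right side. The second holds because the eta invariant varies continuously, apart from the signs of those eigenvalues of the signature operator that vanish at $\chi$. There are at most $\dim H_*(Y;\chi)$ of these; see~\cite{APS,Le94}.

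Let $M=M_K$ be the zero surgery on $K$, with infinite cyclic cover $M_\infty$. Then $\cA(K)=H_1(M_\infty)$ is a finitely generated $\Z[t^{\pm1}]$-module which is torsion-free of finite rank as an abelian group. Milnor's duality theorem~\cite{Mi} says that an infinite cyclic cover of a compact oriented $d$-manifold, if its rational homology is finite-dimensional, satisfies rational Poincar\'e--Lefschetz duality of dimension $d-1$. This makes $A=\cA(K)\otimes\Q$ an isometric structure $(A,\lambda,t)$. Its Lagrangians are those of the Blanchfield form~\cite{Tr}.

Let $\psi\colon\Q_p\to S^1$ be the standard character, with kernel $\Z_p$.

\begin{lemma}\label{lem:char}
Let $N$ be a finitely generated $\Z[t^{\pm1}]$-module which is torsion-free of finite rank as an abelian group. The characters of $N$ of $p$-power order are exactly the maps $\psi\circ\ell$, where $\ell\colon N\otimes\Q\to\Q_p$ is a linear functional with bounded $t$-orbit. Each is fixed by a power of $t$.
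\end{lemma}

\begin{proof}
The group $N$ is generated by finitely many $t$-orbits. So $\ell$ has bounded orbit exactly when $\ell(N)$ is bounded, and then $\psi\circ\ell$ has $p$-power order. Conversely, the $p$-adic completion of $N$ is a free $\Z_p$-module of finite rank. Hence every homomorphism $N\to p^{-r}\Z_p/\Z_p$ lifts to $p^{-r}\Z_p$. The last claim holds because $N/p^rN$ is finite.
\end{proof}

A meridian determines a homomorphism $\pi_1(M)\to\cA(K)\rtimes\Z$. Let $\chi$ be a character of $\cA(K)$ of prime power order, fixed by $t^n$, and let $\omega\in S^1$. Write $\alpha(\chi,n,\omega)$ for the $n$-dimensional representation induced from the character $(a,nk)\mapsto\chi(a)\omega^k$ of $\cA(K)\rtimes n\Z$.

\begin{definition}
With $d\omega$ the Haar probability measure, set
\[
r(K,\chi)=\frac1n\int_{S^1}\rho\big(M,\alpha(\chi,n,\omega)\big)\,d\omega,
\qquad
\av(K,\chi)=r(K,\chi)-r(K,1).
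\]
\end{definition}

This does not depend on $n$, since $\alpha(\chi,nk,\omega)=\bigoplus_{\xi^k=\omega}\alpha(\chi,n,\xi)$. It does not depend on the meridian, since changing the meridian only rotates $\omega$. The $\rho$-invariant of an induced representation differs from that of the character on the $n$-fold cover by a term independent of the character. Together with (R1), this gives the description of $\av$ in terms of $\tau$ stated in the introduction.

For $x\in A_p$, let $\chi_x$ be the character $a\mapsto\psi(\lambda(x,a))$ of $\cA(K)$. The homomorphism $x\mapsto\chi_x$ has open kernel, because the powers of $t$ are uniformly bounded on $A_p$. So
\[
\bA(K)=(A,\lambda,t,f),\qquad f(x)=\av(K,\chi_x),
\]
is a signature structure. For a Lagrangian $P$, apply Lemma~\ref{lem:char} to $\cA(K)/(P\cap\cA(K))$. It shows that the characters of $p$-power order that are trivial on $P\cap\cA(K)$ are exactly the $\chi_x$ with $x\in P_p$. Therefore
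\begin{equation}\label{eq:iff}
\bA(K)\text{ is metabolic}\iff\text{the averaged Gilmer obstruction of $K$ vanishes.}
\end{equation}

The following is the usual additivity of Casson--Gordon invariants~\cite{Gi83,Lit}.

\begin{lemma}\label{lem:add}
$\bA(K\#J)\cong\bA(K)\oplus\bA(J)$.
\end{lemma}

\begin{proof}
The Alexander modules and their forms are additive. Glue $M_K\times I$ to $M_J\times I$ along tubular neighborhoods of meridians in the top faces. This gives a cobordism $E$ from $M_K\sqcup M_J$ to $M_{K\#J}$, over which $\alpha(\chi\oplus\chi',n,\omega)$ extends. For $\omega\neq1$ the gluing solid torus is acyclic with these coefficients, so by Mayer--Vietoris all of the twisted $H_2(E)$ comes from the boundary. The same holds with rational coefficients, since a meridian is nonzero in rational homology. Both signatures of $E$ therefore vanish, and (R1) gives $r(K\#J,\chi\oplus\chi')=r(K,\chi)+r(J,\chi')$.
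\end{proof}

\subsection{Signatures of disk exteriors}

Suppose that $K$ bounds a disk in a rational homology ball $W$, and let $V$ be its exterior. Then $\partial V=M$, and the inclusion of a meridian $\mu$ into $V$ is a rational homology equivalence. The class of $\mu$ is $c$ times a generator of $H_1(V)/\text{torsion}\cong\Z$ for some $c\geq1$, called the \emph{complexity}~\cite{Cha}. Since $H_1(W)=H_1(V)/\langle\mu\rangle$, the integer $c$ divides $|H_1(W)|$.

Let $V_k$ and $V_\infty$ be the cyclic covers of $V$ determined by this generator, and let $s$ be the corresponding deck transformation. The boundary of $V_\infty$ consists of $c$ copies of $M_\infty$, cyclically permuted by $s$, and $t=s^c$ acts on each in the usual way. As $V$ is a rational homology circle, $H_*(V_\infty;\Q)$ is finite-dimensional~\cite{Mi}. So Lemma~\ref{lem:char} applies to
\[
B=H_1(V_\infty)/\text{($\Z$-torsion)}.
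\]

The next lemma replaces the mod $p$ argument of Casson and Gordon. The twisted homology of $V_k$ may be large when $p$ divides $|H_1(W)|$. However, a character of $B$ can be perturbed to a generic one on any compact part of $V_\infty$, and we will see that doing so barely changes the signature. The passage to long compact pieces is in the spirit of~\cite{LS}.

\begin{lemma}\label{lem:key}
Let $\chi$ be a character of $B$ of $p$-power order that is fixed by $s^k$, where $c$ divides $k$. Let $\chi_\omega$, $\omega\in S^1$, be its extensions to $\pi_1(V_k)=\pi_1(V_\infty)\rtimes\Z$. Then
\[
\int_{S^1}\sign_{\chi_\omega}(V_k)\,d\omega=0.
\]
\end{lemma}

\begin{proof}
By topological transversality~\cite[Section 9.5]{FQ}, choose a properly embedded bicollared 3-manifold $Y\subset V$ dual to the generator of $H^1(V)$. Cutting $V_{kN}$ along one lift of $Y$ gives a compact piece $U_N\subset V_\infty$, whose frontier consists of two lifts of $Y$. Below, $O(1)$ denotes a quantity bounded independently of $N$. The Betti numbers of $Y$ and $\partial Y$, for any rank one local system over any field, are bounded by the number of cells of $Y$.

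\smallskip
\emph{Step 1: reduction to $U_N$.} The integrand is a step function of $\omega$, and
\[
\sum_{\omega^N=1}\sign_{\chi_\omega}(V_k)=\sign_{\chi_1}(V_{kN}).
\]
The map $H_2(U_N;\chi)\to H_2(V_{kN};\chi_1)$ preserves intersection forms, and its cokernel has dimension at most $\dim H_1(Y;\chi)$. So $\sign_{\chi_1}(V_{kN})=\sign_\chi(U_N)+O(1)$. The integral is thus $\lim_N\frac1N\sign_\chi(U_N)$, and it suffices to show that $\sign_\chi(U_N)=O(1)$.

\smallskip
\emph{Step 2: generic characters.} Let $\Q(B)$ be the fraction field of $\Z[B]$. The quotient $B\rtimes\Z$ of $\pi_1(V)$ is poly-torsion-free-abelian, so its group ring has a skew field of fractions. A rational homology equivalence induces an isomorphism on homology with coefficients in such a skew field~\cite[Proposition 2.10]{COT}. The meridian is acyclic with these coefficients, and hence so is $V$. Therefore $H_*(V_\infty;\Q(B))$ is a finitely generated torsion module over the skew Laurent polynomial ring $\Q(B)[s^{\pm1}]$, and so has finite dimension over $\Q(B)$. The Mayer--Vietoris sequence for $U_N$ and its complement in $V_\infty$ now gives
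\[
\dim H_2(U_N;\Q(B))=O(1).
\]
Let $L_N\subset B$ be the image of $H_1(U_N)$. It is a finitely generated free abelian group. Call $\theta\in\operatorname{Hom}(L_N,S^1)$ \emph{generic} if its values on a basis are algebraically independent over $\Q$. Generic characters are dense. Each of them embeds $\Q(L_N)$ in $\mathbb C$, so
\begin{equation}\label{eq:generic}
|\sign_\theta(U_N)|\leq\dim H_2(U_N;\theta)=\dim H_2(U_N;\Q(B))=O(1).
\end{equation}

\smallskip
\emph{Step 3: the boundary.} Here the argument of~\cite{CG} still applies. Let $\zeta\neq1$ be a root of unity of $p$-power order whose powers contain the values of $\chi$. On each copy of $M_\infty$, the chain complex twisted by $\chi$ is a finite free complex over $\Z[\zeta][u^{\pm1}]$, where $u=s^k$. Modulo $1-\zeta$ it becomes the chain complex of $M_\infty$ with $\mathbb F_p$ coefficients. That complex has finite-dimensional homology, because $\cA(K)$ is torsion-free of finite rank and $H_2(M_\infty)\cong\Z$. It is therefore acyclic over $\mathbb F_p(u)$.

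The rank of a matrix cannot increase under reduction, so the original complex is acyclic over $\Q(\zeta)(u)$. That is, $H_*(\partial V_\infty;\chi)$ is finite-dimensional. By Mayer--Vietoris, $\dim H_*(U_N\cap\partial V_\infty;\chi)=O(1)$. Attaching the two lifts of $Y$ gives
\begin{equation}\label{eq:boundary}
\dim H_*(\partial U_N;\chi)=O(1).
\end{equation}

\smallskip
\emph{Step 4: perturbation.} For each $N$, choose a generic $\theta$ so close to $\chi|_{L_N}$ that (R2) holds for $\partial U_N$. By (R1), (R2) and~\eqref{eq:boundary},
\[
\sign_\chi(U_N)-\sign_\theta(U_N)=\rho(\partial U_N,\chi)-\rho(\partial U_N,\theta)=O(1).
\]
Together with~\eqref{eq:generic}, this gives $\sign_\chi(U_N)=O(1)$.
\end{proof}

\begin{proposition}\label{prop:disk}
If $K$ bounds a disk of complexity $c$ in a rational homology ball, then the sum of $c$ copies of $\bA(K)$ is metabolic.
\end{proposition}

\begin{proof}
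Identify $H_1(\partial V_\infty;\Q)$ with $A^c$ using the powers of $s$, and let
\[
P=\ker\big(A^c\to B\otimes\Q\big).
\]
By Milnor's theorem, $V_\infty$ satisfies the rational duality of a 3-manifold with boundary. Hence $P$ is a Lagrangian of the orthogonal sum $A^c$.

Let $x=(x_1,\dots,x_c)\in P_p$. The functional $\lambda(x,\cdot)$ has bounded orbit and vanishes on $P$, so it descends to the submodule $A^c/P$ of $B\otimes\Q$. Exactness of the functor $(\cdot)_p$, applied to the dual modules, shows that it extends to a functional on $B\otimes\Q$ with bounded orbit. By Lemma~\ref{lem:char} we obtain a character $\chi$ of $B$ of $p$-power order, fixed by some $t^n$, which restricts to $\chi_{x_i}$ on the $i$th boundary component.

Put $k=cn$, and let $\beta_\omega$ be the representation of $\pi_1(V)$ induced from the character $\chi_\omega$ of $\pi_1(V_k)$. The boundary of $V_k$ consists of $c$ copies of the $n$-fold cyclic cover of $M$. Therefore
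\[
\beta_\omega|_M\cong\bigoplus_{i=1}^c\alpha(\chi_{x_i},n,u_i\omega)
\]
for constants $u_i\in S^1$. We have $\sign V=0$ and $\sign_{\beta_\omega}(V)=\sign_{\chi_\omega}(V_k)$. So (R1) and Lemma~\ref{lem:key} give
\[
n\sum_{i=1}^c r(K,\chi_{x_i})=\int_{S^1}\sign_{\chi_\omega}(V_k)\,d\omega=0.
\]
Taking $x=0$ shows that $r(K,1)=0$. Hence $\sum_i\av(K,\chi_{x_i})=0$ for all $x\in P_p$, and $P$ is a metabolizer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
Set $\Phi(K)=[\bA(K)]\in\mathcal G$. This is additive by Lemma~\ref{lem:add}. If $K$ is slice in a rational homology ball $W$, then $c\,\Phi(K)=0$ by Proposition~\ref{prop:disk}, where $c$ divides $|H_1(W)|$. In particular $\Phi$ vanishes on slice knots, so it defines a homomorphism on $\mathcal C$. Its kernel is described by~\eqref{eq:iff}, and $\mathcal G$ is computed in Corollary~\ref{cor:structure}.
\end{proof}

We close by showing that Theorem~\ref{thm:main} fails for general rational homology balls, even among algebraically slice knots.

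\begin{example}
Let $E$ be the figure-eight knot. Let $E(J)$ be the strongly negative amphichiral knot obtained by tying $J$ and its mirror image into the two bands of the genus one Seifert surface of $E$; compare~\cite{Liv,Mil}. Then $E(J)\#-E$ is algebraically slice, and it is rationally slice by~\cite{Ka}.

The rational Alexander module of $E$ is simple. So a metabolizer of $\bA(E(J))\oplus-\bA(E)$ would be the graph of an isomorphism, and $\av(E(J),\cdot)$ and $\av(E,\cdot)$ would take the same values. The second function is bounded, by the Cheeger--Gromov estimate~\cite{ChG}. But for a character $\chi$ of order five on $H_1(\Sigma_2(E))$, Litherland's formula~\cite{Lit} gives
\[
\av(E(J),\chi)-\av(E,\chi)=\pm\big(\sigma_J(e^{2\pi i/5})-\sigma_J(e^{4\pi i/5})\big).
\]
The right side is arbitrarily large when $J$ is a connected sum of many copies of $T_{2,5}$. For such $J$, the class $\Phi(E(J)\#-E)$ is nonzero, and it has order two.
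\end{example}

\end{document}
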